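\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Scheduling Distributed Clusters Task by Task:\\
Short Proofs and Sharper Approximation Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In concurrent cluster scheduling, each job consists of tasks spread over
several clusters of parallel machines, and the goal is to minimize total
weighted completion time. Murray, Khuller and Chao obtained the ratio $2+R$,
or $3+R$ with release times, together with better ratios in special cases.
Here $R$ is the largest ratio of top speed to average speed within a cluster.

We give a short, self-contained proof of these results. If one orders tasks
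instead of subjobs, a linear program of polynomial size and a single
calculation cover every case, and the ratios improve to $1+R$ and $2+R$.
On identical machines without release times this gives a $2$-approximation for
arbitrary task sizes, which is best possible unless $\mathrm{P}=\mathrm{NP}$.
The same lemmas give short proofs for the two original algorithms.
\end{abstract}

\section{Introduction}

When the data of a job sit in several data centers, it is often cheaper to move
the computation than the data. Each center then runs its own share of every
job, and a job must wait for its slowest share. Hung, Golubchik and
Yu~\cite{HGY} proposed a heuristic for coordinating the centers. Murray,
Khuller and Chao~\cite{MKC} gave the first algorithms with constant-factor
guarantees, the LP-based CC-LP and the combinatorial CC-TSPT.

Their analysis uses an LP with exponentially many constraints. Its validity is
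derived from Queyranne's single-machine inequalities and a Cauchy--Schwarz
lemma, and solving it takes a separation lemma and the ellipsoid method. Three
rounding theorems then treat different assumptions on speeds and task sizes.
The analysis of CC-TSPT also imports a primal-dual theorem for concurrent open
shop. This raises a question:

\medskip
\emph{How much of this machinery do the guarantees need?}
\medskip

We show that it can be replaced by a few elementary inequalities. On identical
machines the idea is as follows. A list-scheduled task ends by the load ahead
of it plus its own length. If tasks are sorted by their midpoints in an LP
solution, that load is at most twice the midpoint, which is at most twice the
LP completion time \emph{minus} the task's length. The two lengths cancel.
In~\cite{MKC} whole subjobs are sorted, and this cancellation is obtained only
when the tasks of a subjob are equal. For single tasks it always occurs.

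\subsection{Formal Problem Statement}

\begin{definition}[Concurrent Cluster Scheduling \cite{MKC}]\leavevmode
\begin{itemize}
\item There are $m$ clusters. Cluster $i$ has $m_i$ machines, with speeds
$v_{1i}\ge\dots\ge v_{m_ii}>0$ and total speed $\mu_i$.
\item There is a set $N$ of $n$ jobs, with weights $w_j\ge0$. On cluster $i$,
job $j$ has a set $T_{ji}$ of tasks, called a \emph{subjob}, released at time
$r_{ji}\ge0$. Empty subjobs are ignored, and every job has at least one task.
\item A task $t\in T_{ji}$ has size $p_t>0$. It runs without interruption on one
machine $k$ of cluster $i$ for time $p_t/v_{ki}$, starting no earlier than
$r_t:=r_{ji}$. A machine runs one task at a time. Tasks of the same job may run
simultaneously.
\item The completion time $C_j$ is the time at which the last task of $j$ ends.
The objective is to minimize $\sum_j w_jC_j$, and $\OPT$ is the minimum.
\end{itemize}
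\end{definition}

Write $T_i=\bigcup_jT_{ji}$, and let $j(t)$ be the job of task $t$. For
$t\in T_i$ define its \emph{load} $x_t=p_t/\mu_i$ and its \emph{length}
$\ell_t=p_t/v_{1i}$, which is the least time it can take. Put
$x(S)=\sum_{t\in S}x_t$ and $x_{ji}=x(T_{ji})$. Finally, let
\[
R=\max_i\frac{v_{1i}}{\mu_i/m_i}\ge1,
\qquad
\kappa=\begin{cases}2&\text{if all release times are zero,}\\
3&\text{otherwise.}\end{cases}
\]
Thus $m_ix_t\le R\ell_t$ for $t\in T_i$, and $R=1$ on identical machines.

\subsection{Related Work}

With one machine per cluster the problem is \emph{concurrent open shop}, which
is NP-hard to approximate within $2-\epsilon$~\cite{SS}. Mastrolilli et
al.~\cite{MQSSU} gave a primal-dual $2$-approximation for it, and Ahmadi et
al.~\cite{AKPY} gave a combinatorial $3$-approximation with release times. For
a single cluster of identical machines without release times, ratio $2$ is due
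to Yang and Posner~\cite{YP} and Leung, Li and Pinedo~\cite{LLP}. For a single
cluster of uniform machines, Lindermayr, Liu and Megow~\cite{LLM} obtain
$10.874$, independently of $R$. For many clusters we know of no earlier
simplification or improvement of the bounds in~\cite{MKC}.

Our tools are classical. Ordering variables go back to Potts~\cite{Potts}, and
Shafiee and Ghaderi~\cite{SG} use them for the related coflow problem. They are
known to imply the inequalities of Queyranne~\cite{Q}, and the use of those
inequalities to bound prefix loads is standard~\cite{HSSW}. Midpoints are the
mean busy times of Goemans et al.~\cite{GQSSW}. Sorting by LP midpoints appears
in Queyranne and Schulz~\cite{QS}, and in work of Schulz on which~\cite{MKC}
builds. Our contribution is to combine these tools at the level of tasks, where
they apply directly to all versions of the cluster problem.

\subsection{Paper Outline \& Algorithmic Results}

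The first two rows below are the main result of~\cite{MKC}. In each pair, the
first ratio is without release times and the second is with them.

\begin{center}
\begin{tabular}{l|ccc}
\hline
 & identical machines, & identical machines, & arbitrary speeds,\\
 & equal tasks in a subjob & arbitrary tasks & arbitrary tasks\\
\hline
CC-LP \cite{MKC} & $2,\ 3$ & $3,\ 4$ & $2+R,\ \ 3+R$\\
CC-TSPT \cite{MKC} & $3$,\ -- & $3$,\ -- & $2+R$,\ \ --\\
\hline
Task-LP (Theorem~\ref{thm:main}) & $2,\ 3$ & $2,\ 3$ & $1+R,\ \ 2+R$\\
CC-TSPT (Theorem~\ref{thm:comb}) & $3,\ 4$ & $3,\ 4$ & $2+R,\ \ 3+R$\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:lp} gives the linear program and Section~\ref{sec:list} the
list scheduling bound. Section~\ref{sec:task} combines them into
Theorem~\ref{thm:main}, which by itself matches or improves every ratio in the
first two rows. Its proof uses no outside result except that linear programs
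can be solved in polynomial time.

The remaining sections recover the statements about the original algorithms.
Section~\ref{sec:orig} proves the first row for CC-LP itself.
Section~\ref{sec:comb} proves the second row for CC-TSPT, with its running
time, and fills the missing entries.

\section{The Core Linear Program}\label{sec:lp}

\subsection{Statement of the LP}

The variable $C_j$ stands for the completion time of job $j$, and $K_t$ for the
midpoint of the run of task $t$. For tasks $s,t$ on the same cluster,
$\delta_{st}$ measures how much of $s$ precedes $t$. The case $s=t$ is included.
\begin{align}
\text{(LP)}\qquad\min\ &\textstyle\sum_j w_jC_j\notag\\
\text{s.t.}\quad
&\delta_{st}+\delta_{ts}=1,\quad\delta_{st}\ge0
  &&\text{for all $i$ and }s,t\in T_i,\tag{A}\\
&\textstyle\sum_{s\in T_i}x_s\delta_{st}\le K_t
  &&\text{for all $i$ and }t\in T_i,\tag{B}\\
&r_t+\ell_t/2\le K_t\le C_{j(t)}-\ell_t/2
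  &&\text{for all }t.\tag{C}
\end{align}
The number of variables and constraints is at most quadratic in the number of
tasks.

\subsection{Validity and the Load Inequality}

\begin{lemma}\label{lem:valid}
The completion times and midpoints of any schedule extend to a feasible
solution of \textup{(LP)}.
\end{lemma}

\begin{proof}
Task $t$ runs for time at least $\ell_t$ inside $[r_t,C_{j(t)}]$, which gives
(C). Let $f_t(u)$ be the fraction of $t$ done by time $u$. It rises linearly
from $0$ to $1$ while $t$ runs. Set
\[
\delta_{st}=\int_0^\infty f_s(u)f_t'(u)\,du\ \ge\ 0 .
\]
Then $\delta_{st}+\delta_{ts}=\int_0^\infty(f_sf_t)'\,du=1$, which is (A).
Cluster $i$ does at most $\mu_iu$ work by time $u$, so
$\sum_{s\in T_i}x_sf_s(u)\le u$. Multiply by $f_t'(u)$ and integrate. Since
$\int_0^\infty uf_t'(u)\,du$ is the midpoint $K_t$, this gives (B).
\end{proof}

\begin{lemma}\label{lem:load}
Every feasible solution of \textup{(LP)} satisfies, for all $i$ and
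$S\subseteq T_i$,
\begin{equation}\label{eq:load}
\sum_{t\in S}x_tK_t\ \ge\ \tfrac12\,x(S)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (B) and $\delta\ge0$, the left side is at least
$\sum_{s,t\in S}x_sx_t\delta_{st}$. By (A), this sum equals $\frac12x(S)^2$.
\end{proof}

\section{List Scheduling from Permutations of Tasks}\label{sec:list}

\noindent\textbf{List:} Take the tasks of a cluster in a given order. Give each
one the machine and start time that finish it soonest, subject to its release
time and to the tasks already placed.

\medskip
Let $\hat C_t$ be the resulting completion time of task $t$. The next bound uses
the averaging argument of Gonzalez, Ibarra and Sahni~\cite{GIS}, as
does~\cite{MKC}. Because we state it for one task, it needs no assumption on the
order.

\begin{lemma}\label{lem:list}
Let $S\subseteq T_i$ contain $t$ and all tasks listed before it, and let
$\bar r=\max_{s\in S}r_s$. Then
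\[
\hat C_t\le\bar r+x(S)+R\ell_t .
\]
\end{lemma}

\begin{proof}
Let $P_k$ be the total size of the tasks on machine $k$ just before $t$ is
placed. Each of them starts at a release time, hence by time $\bar r$, or when
another task on its machine ends. So machine $k$ is free from time
$\bar r+P_k/v_{ki}$ onward. Task $t$ could start there, and therefore
$v_{ki}(\hat C_t-\bar r)\le P_k+p_t$. Summing over $k$ and dividing by $\mu_i$
gives $\hat C_t-\bar r\le x(S)+m_ix_t\le x(S)+R\ell_t$.
\end{proof}

The procedure List-LPT of~\cite{MKC} is List with each subjob kept together and
its longest tasks first. It may also hold all machines idle until the current
subjob is released. The proof above covers this variant unchanged.

\section{LP-based Algorithms}

\subsection{Sorting Tasks}\label{sec:task}

\noindent\textbf{Algorithm Task-LP:} Solve (LP). On each cluster, run List in
non-decreasing order of $K_t$.

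\begin{lemma}\label{lem:round}
Suppose numbers $K_t\ge r_t$, for $t\in T_i$, satisfy \eqref{eq:load} for every
set of the form $S=\{s\in T_i:K_s\le K_t\}$. Then List, run in non-decreasing
order of $K_t$, gives
\[
\hat C_t\le\kappa K_t+R\ell_t .
\]
\end{lemma}

\begin{proof}
For this $S$, inequality \eqref{eq:load} gives $\frac12x(S)^2\le x(S)K_t$, so
$x(S)\le2K_t$. The release times in $S$ are at most $K_t$, and they are zero if
$\kappa=2$. Apply Lemma~\ref{lem:list}.
\end{proof}

\begin{theorem}\label{thm:main}
Task-LP runs in polynomial time. It is a $(1+R)$-approximation without release
times and a $(2+R)$-approximation with them.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:round} applies to the LP solution, by Lemma~\ref{lem:load} and
(C). For a task $t$ of job $j$, constraint (C) gives $K_t\le C_j-\ell_t/2$ and
$\ell_t\le C_j$. Since $\kappa\ge2$ and $R\ge1$,
\[
\hat C_t\ \le\ \kappa\,(C_j-\ell_t/2)+R\ell_t
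\ \le\ \kappa C_j+(R-1)\ell_t\ \le\ (\kappa+R-1)\,C_j .
\]
So job $j$ ends by $(\kappa+R-1)C_j$, and $\sum_jw_jC_j\le\OPT$ by
Lemma~\ref{lem:valid}.
\end{proof}

This completes the proof of all the approximation ratios in the table.

\subsection{Sorting Subjobs: the Original CC-LP}\label{sec:orig}

Let $p_{ji}$ be the total size of subjob $T_{ji}$, and let $\mu_{ji}$ be the
total speed of the $\min\{|T_{ji}|,m_i\}$ fastest machines of cluster $i$. Put
$h_{ji}=p_{ji}/\mu_{ji}$ and $K_{ji}=C_j-h_{ji}/2$. After rescaling, the
relaxation LP1 of~\cite{MKC} minimizes $\sum_jw_jC_j$ subject to
\begin{align}
&\textstyle\sum_{j\in J}x_{ji}K_{ji}\ge\frac12\big(\sum_{j\in J}x_{ji}\big)^2
 &&\text{for all $i$ and }J\subseteq N,\label{eq:lp1a}\\
&C_j\ge r_{ji}+\max\{\ell_t,h_{ji}\}
 &&\text{for all $i,j$ and }t\in T_{ji}.\label{eq:lp1b}
\end{align}
CC-LP solves LP1 and lists the subjobs of each cluster in non-decreasing order
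of $K_{ji}$.

\begin{theorem}[\cite{MKC}]\label{thm:orig}
CC-LP is a polynomial-time $(\kappa+R)$-approximation. If the machines are
identical and the tasks within each subjob are equal, it is a
$\kappa$-approximation.
\end{theorem}

\begin{proof}
\emph{Validity.} In any schedule, subjob $T_{ji}$ is processed at rate at most
$\mu_{ji}$, and \eqref{eq:lp1b} follows. Also, its last $z$ units of work begin
by time $C_j-z/\mu_{ji}$. Averaging over $z\in[0,p_{ji}]$ shows that the mean
time at which its work is done is at most $K_{ji}$. In terms of the midpoints of
the schedule, this says $\sum_{t\in T_{ji}}x_tK_t\le x_{ji}K_{ji}$. Now
Lemmas~\ref{lem:valid} and~\ref{lem:load}, with $S=\bigcup_{j\in J}T_{ji}$,
give \eqref{eq:lp1a}.

\emph{Ratio.} Take an optimal solution of LP1 and give each task $t\in T_{ji}$
the number $K_t=K_{ji}$. The sets in Lemma~\ref{lem:round} are then unions of
subjobs, so \eqref{eq:lp1a} and \eqref{eq:lp1b} supply its hypotheses. Hence
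\[
\hat C_t\le\kappa C_j-h_{ji}+R\ell_t\le(\kappa+R)C_j .
\]
In the special case, $R=1$ and $h_{ji}\ge\ell_t$, so the middle expression is at
most $\kappa C_j$.

\emph{Running time.} The amount by which $J$ violates \eqref{eq:lp1a} equals
\[
\max_{\tau\in\mathbb R}\Big[\sum_{j\in J}x_{ji}(\tau-K_{ji})-\tau^2/2\Big].
\]
For fixed $\tau$ the best set is $J=\{j:K_{ji}\le\tau\}$, so it suffices to test
these sets. An LP with a polynomial-time separation routine can be solved in
polynomial time~\cite{GLS}.
\end{proof}

\section{The Combinatorial Algorithm}\label{sec:comb}

CC-TSPT applies the rule of Mastrolilli et al.~\cite{MQSSU} to the loads
$x_{ji}$. We restate the rule and give their argument in local-ratio form. It
then compares directly with an optimal cluster schedule, and needs neither a
dual LP nor a comparison between two relaxations.

To handle release times we borrow the imaginary clusters of~\cite{MKC}. If
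$\kappa=3$, add for each job $j$ one imaginary cluster, on which $j$ has load
$2\max_{t:\,j(t)=j}r_t$ and every other job has load zero. These clusters affect
only the choice of the order. If $\kappa=2$, nothing is added and the algorithm
is that of~\cite{MKC}.

\medskip
\noindent\textbf{Algorithm CC-TSPT:} Set $J_n=N$ and $w'=w$. For
$k=n,\dots,1$:
\begin{enumerate}
\item Choose a cluster $i_k$, real or imaginary, whose load
$L_k=\sum_{j\in J_k}x_{ji_k}$ is largest.
\item Among the jobs $j\in J_k$ with $x_{ji_k}>0$, let $\sigma(k)$ minimize
$w'_j/x_{ji_k}$, and let $y_k$ be the minimum.
\item Subtract $y_kx_{ji_k}$ from $w'_j$ for each $j\in J_k$, and set
$J_{k-1}=J_k\setminus\{\sigma(k)\}$.
\end{enumerate}
On each real cluster, run List on the tasks of $\sigma(1)$, then on those of
$\sigma(2)$, and so on.

\begin{theorem}\label{thm:comb}
CC-TSPT is a $(\kappa+R)$-approximation, and it computes $\sigma$ from the loads
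in time $O(n^2+nm)$. If all speeds and task sizes equal $1$, its ratio is at
most $\kappa+1/\rho$, where $\rho$ is the least value of
$\lceil|T_{ji}|/m_i\rceil$ over the subjobs.
\end{theorem}

\begin{proof}
Each round takes time $O(n+m)$ if the cluster loads are kept up to date.

Let $C_j^*$ be the completion times of an optimal schedule. For every $k$,
\begin{equation}\label{eq:round}
L_k^2\le2\sum_{j\in J_k}x_{ji_k}C_j^* .
\end{equation}
For a real cluster this follows from Lemmas~\ref{lem:valid}
and~\ref{lem:load}, since $K_t\le C^*_{j(t)}$. On an imaginary cluster a single
job $j$ carries the whole load, and $L_k\le2C_j^*$.

The weights $w'$ stay non-negative, and a job leaves with $w'_j=0$. So $y_k\ge0$
and $w_j=\sum_{k:\,j\in J_k}y_kx_{ji_k}$. Define $D_{\sigma(k)}=L_k$. Since
$L_1\le\dots\le L_n$, we have $D_j\le L_k$ for all $j\in J_k$. Using
\eqref{eq:round},
\[
\sum_jw_jD_j=\sum_ky_k\sum_{j\in J_k}x_{ji_k}D_j
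\le\sum_ky_kL_k^2
\le2\sum_ky_k\sum_{j\in J_k}x_{ji_k}C_j^*=2\,\OPT .
\]

Let $t$ be a task of job $j=\sigma(k)$. It and all tasks listed before it belong
to jobs of $J_k$, so their total load is at most $L_k=D_j$. Their release times
are zero if $\kappa=2$, and at most $D_j/2$ if $\kappa=3$, because of the
imaginary clusters. Lemma~\ref{lem:list} gives
\[
\hat C_t\le\tfrac{\kappa}{2}D_j+R\ell_t .
\]
In general $R\ell_t\le RC_j^*$, and in the unit case
$R\ell_t=1\le C_j^*/\rho$. Take the last task of each job, multiply by $w_j$ and
sum.
\end{proof}

\section{Closing Remarks}

Murray et al.\ ask how much is lost, on unit-speed machines without release
times, by using one order of the jobs on all clusters. They place the worst-case
ratio in $[1.2,3]$. For schedules built by List from such an order, the supremum
is exactly $2$.

For the upper bound, order the jobs by $C_j^*$. On each cluster the load up to
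and including job $j$ is then at most $C_j^*$, so $j$ ends by $2C_j^*$ by
Lemma~\ref{lem:list}.

For the lower bound, take $n$ jobs of weight $1$. For each ordered pair $(j,j')$
of distinct jobs, create a cluster of $q\ge2$ machines, on which $j$ has
$q(q-1)$ tasks of size $1/q$ and $j'$ has one task of size $1$. Giving each long
task its own machine finishes all jobs at time $1$. But if $j$ precedes $j'$,
List spreads the short tasks evenly over this cluster, and the long task ends at
time $2-1/q$. This delays every job except the first, so the ratio tends to $2$
as $n$ and $q$ grow.

Theorem~\ref{thm:main} settles the approximability of the problem on identical
machines without release times, but it still solves a linear program. We do not
resolve the question from~\cite{MKC} of whether a purely combinatorial algorithm
can reach ratio $2$.

\end{document}
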